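# Implicit Priority Queues with DecreaseKey: Worst-Case Upper and Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implicit priority queue keeps its $n$ elements in an array of length $n$ and uses $O(1)$ further words. In this model the Fibonacci heap bounds are known only in the amortized sense. In the worst case, no queue with $O(\log n)$ time ExtractMin was known to beat the $O(\log n)$ time DecreaseKey of the binary heap. We give a deterministic implicit priority queue with worst-case $O(1)$ time Insert, $O(\log\log n)$ time DecreaseKey and $O(\log n)$ time ExtractMin. We also prove that a *strictly* implicit queue, which stores only the array and $n$, needs $\Omega(\log\log n)$ worst-case time for DecreaseKey if ExtractMin takes polylogarithmic time. The previous lower bound was $\Omega(\log^* n)$.

## 1 Introduction

The binary heap of Williams [17] supports Insert, DecreaseKey and ExtractMin in worst-case $O(\log n)$ time, and it consists of nothing but an array of the elements. It has since been improved in two directions.

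The first direction spends space. Fibonacci heaps [10] support Insert and DecreaseKey in amortized $O(1)$ time, and Driscoll et al. [6] and Brodal [2] obtained these bounds in the worst case. All three use $\Theta(n)$ additional words. The recent partition-based heaps of Brodal et al. [3] have amortized $O(\log\log n)$ time Insert and DecreaseKey.

The second direction keeps the queue *implicit*, with $O(1)$ words besides the array, or *strictly implicit*, with none besides $n$. Carlsson et al. [5] gave an implicit queue with worst-case $O(1)$ time Insert. Brodal, Nielsen and Truelsen [4] achieved this with a strictly implicit queue. Neither result concerns DecreaseKey.

Mortensen and Pettie [13] joined the two directions in the amortized sense, matching Fibonacci heaps with one additional word. They also showed that without this word, DecreaseKey needs amortized $\Omega(\log^* n)$ time when ExtractMin is fast. To our knowledge, the best worst-case bounds for DecreaseKey in an implicit queue are still those of binary and $d$-ary heaps [12].

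**Our Contribution.** Section 2 reduces the worst-case time of DecreaseKey in an implicit queue from $O(\log n)$ to $O(\log\log n)$, with optimal times for Insert and ExtractMin. Section 3 proves the $\Omega(\log\log n)$ lower bound for strictly implicit queues. See Table 1.

The two results are for different models, so they do not form a tight pair. It remains open whether $O(1)$ words allow worst-case $O(1)$ time DecreaseKey, and whether a strictly implicit queue can reach $O(\log\log n)$.

*Table 1. Asymptotic times and additional words. Entries marked ★ are amortized.*

| | Insert | DecreaseKey | ExtractMin | Words |
|---|---|---|---|---|
| Williams [17] | $\log n$ | $\log n$ | $\log n$ | 0 |
| Johnson [12], $d=\log n$ | $\frac{\log n}{\log\log n}$ | $\frac{\log n}{\log\log n}$ | $\frac{\log^2 n}{\log\log n}$ | 0 |
| Brodal et al. [4] | $1$ | – | $\log n$ | 0 |
| Driscoll et al. [6] | $1$ | $1$ | $\log n$ | $\Theta(n)$ |
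| Mortensen and Pettie [13] | ★$1$ | ★$1$ | ★$\log n$ | 1 |
| **Section 2** | $1$ | $\log\log n$ | $\log n$ | $O(1)$ |
| Lower bound [13] | $1$ | ★$\Omega(\log^* n)$ | $\log n$ | 0 |
| **Section 3** | any | $\Omega(\log\log n)$ | polylog | 0 |

We borrow dummy elements from [4, 13] and global rebuilding from [16]. Our selection procedure combines the sampling of Munro and Paterson [15] with the two-stage recursion of Blum et al. [1]. Sunflowers were used for data structure lower bounds in [9].

**Preliminaries.** Elements are distinct and can only be compared and moved. Words have $\Theta(\log n)$ bits and support the usual RAM operations. Logarithms are binary. DecreaseKey$(i,x)$ replaces the key in cell $i$ by the smaller key $x$. As with a binary heap, the caller can track positions by being told of every swap. Two cells encode a bit by the order of their elements [14].

An element $x$ has $w$ *witnesses* at time $t$ if $w$ elements of the queue are then smaller than $x$. Keys only decrease. Hence, unless $x$ is itself decreased, it is not the minimum in any of the first $w$ ExtractMin operations after $t$. We call $x$ *safe* for a span of time if, unless decreased, it is not the minimum at any ExtractMin in that span.

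## 2 Worst-case $O(\log\log n)$ DecreaseKey

**Overview.** A DecreaseKey has no time to read or write an encoded pointer, which costs $\Theta(\log n)$. We therefore move the decreased element to an insertion buffer and forget where it came from. The structure relies only on witnesses, and a witness remains valid wherever it is moved.

Buffers are turned into *blocks* of polylogarithmic size whose smallest elements are roughly sorted. As the blocks age they pass through $O(\log n/\log\log n)$ *levels*. Each level periodically returns its smallest elements to the buffer. These are witnesses for the elements that stay, so the minimum is always in a buffer. A global *sweep* certifies that most elements are large, and those serve as free space and as bits.

For an estimate $N$ of $n$ we let

$$\mu=\lceil\log\log N\rceil,\quad \lambda=2^\mu,\quad L=\lceil\lambda/\mu\rceil,\quad G=\lambda^8,\quad \sigma=\lambda^5,\quad \tau=\lambda^2 .$$

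Thus $\lambda=\Theta(\log n)$. Constants $\rho,a,\kappa,\gamma,n_0$ are chosen in this order, with $\gamma$ small and the others large. We assume $n\ge n_0$ until the end of the section.

Background work is done in *ticks*. A tick consists of $O(1)$ *steps*, and a step takes $O(\mu)$ time. DecreaseKey and ExtractMin never interrupt a step. Each DecreaseKey is followed by one tick and each ExtractMin by at least $L$ ticks.

The structures below consist of *bit cells* and *item cells*. Each item cell has an encoded flag telling whether it is *live*. Bit cells and non-live item cells hold *dummies*, which are elements of the queue known to be safe. To move a live element we swap it with a dummy and update the flags.

### 2.1 Selection under deletions

A live element can be *killed* by a DecreaseKey between any two steps. Its cell then stops being live, and its old key is lost. A pivot could thus vanish as soon as it has been computed, so we need selection without pivots.

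Let $U$ be an array into which $u$ elements have been placed. In this subsection "smaller" refers to the original keys of all $u$ elements, killed or not. Put $\varepsilon=1/32$, $\delta=1/256$ and $c=512$. For an integer $r\ge0$, the procedure Select$(U,r)$ marks some cells of $U$.

If $r\ge u$, it marks nothing. If $u\le\lambda^3$, it mergesorts $U$ and marks all but the first $r$ live elements. Otherwise it uses the following subroutine.

> Sample$(y)$: Cut $U$ into groups of $c^2$ cells and rank the live elements within each group. Let $V$ be the elements of local rank $c,2c,\dots$, and call Select$(V,\lceil y/c\rceil)$. Return every element whose local rank is at least that of a marked member of $V$ in its group.

Select computes $H=\text{Sample}(r+2\varepsilon u)$. With the order reversed, it computes $S=\text{Sample}(u-r+2\varepsilon u)$. Let $W$ be the live elements in neither set. If $|W|\ge\varepsilon u/2$, it calls Select$(W,r-|S|)$. It marks $H$ and the elements marked in $W$.

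The arrays of recursive calls are allocated on a stack. One scan swaps the chosen elements into the new array and records which were taken. The same scan later swaps them back with their flags and marks. The mergesort outputs a non-live head without comparing it. It records each decision in a bit and is run backwards after the marking.

**Lemma 1.** *Let $u\ge\lambda^4$. Suppose every call of Select loses at most a $\delta$ fraction of its elements, counted from when they are collected until it returns. Then Select$(U,r)$ marks at least $u-r-\varepsilon u$ elements, each having at least $r-\varepsilon u$ smaller elements in $U$. It uses $O(u)$ time and cells. A recursive call on $v$ elements takes $O(v\mu)$ time, and $v$ is at least $1/1024$ of the size of its parent.*

*Proof.* We prove the claim about marks by induction, for all calls. It is immediate for the mergesort.

Consider Sample$(y)$. There are at most $2u/c^2$ groups, so

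$$u-\delta u-2u/c\le c|V|\le u .$$

Each member of $V$ accounts for $c$ distinct elements not larger than itself. So every returned element has at least $y-\varepsilon u$ smaller ones. A group with $h$ marked members of $V$ returns at least $c(h-1)$ elements. The number returned is therefore at least

$$c|V|-(y+c)-\varepsilon u-2u/c\ \ge\ u-y-2\varepsilon u .$$

It follows that $|H|\ge u-r-4\varepsilon u$, and that each element of $H$ has at least $r+\varepsilon u$ smaller ones. Likewise $|S|\ge r-4\varepsilon u$, and $S$ is contained in the set $Z$ of elements having fewer than $r-\varepsilon u$ smaller ones. Hence $H$ and $S$ are disjoint, $|S|\le r$, and $|W|\le8\varepsilon u=u/4$.

Suppose an element $x\in Z$ is marked in $W$. The elements of $W$ smaller than $x$ lie in $Z\setminus(S\cup\{x\})$, so there are fewer than $r-|S|-\varepsilon u$ of them. By induction there are at least $r-|S|-\varepsilon|W|$, a contradiction.

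For the count, note that $|H|+|W|\ge u-|S|-\delta u$. With the call on $W$, at least $u-r-\delta u-\varepsilon|W|$ elements are marked. Without it, at least $u-r-\delta u-\varepsilon u/2$ are. Both numbers are at least $u-r-\varepsilon u$.

The children of a call of size $v$ have total size at most $v/3$, and each has size at least $v/1024$. An internal call takes $O(v)$ time, including the $O(\lambda)$ time for its encoded stack frame. A mergesort takes $O(v\mu)$ time. As $u\ge\lambda^4$, mergesorts occur only at depth at least $\mu/10$. Their total size is thus $O(u3^{-\mu/10})=O(u/\mu)$. ∎

In particular, Select$(U,\lceil u/2\rceil)$ marks at least $0.46u$ elements, each having at least $0.46u$ smaller ones.

### 2.2 The implicit structure

**Phases.** Time is divided into phases. The parameter $N$ of phase $i$ is the value of $n$ at the start of phase $i-1$. The phase lasts $T$ ticks, where $T$ is the least multiple of $G$ that is at least $\gamma N/\mu$.

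A tick adds $O(\mu)$ elements, so for small $\gamma$ the value $n$ changes by at most 1% in a phase. Between consecutive phases, $\mu$ changes by at most one, and $T$ and $L$ by at most a factor two. We can therefore fix an absolute constant $\rho\ge4$ such that, with $T$ and $L$ taken from phase $i$,

$$\text{phases } i,\dots,i+3 \text{ contain fewer than } \rho T/(4L) \text{ ExtractMin operations.}\tag{1}$$

Phase $i$ owns an *area* $A_i$, which is an interval of the array. The area receives elements during phase $i$ and stays in use, with its own parameters, until the end of phase $i+1$. Cells outside the two areas in use are *passive*.

The ticks from the start of phase $i$ are grouped into *rounds* of $G$ ticks. For each round of phase $i$, the area contains one buffer and one block.

**Buffers.** A buffer is a perfect binary tree of $g$ item cells, where $\kappa\mu G\le g\le2\kappa\mu G$. It is filled in post-order during its round. To *feed* an element is to swap it with the next unused cell of the current buffer. We show below that at most $\kappa\mu$ elements are fed per tick.

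The filled nodes are heapified in post-order by Floyd's sift-down [8, 11]. Non-live cells count as $+\infty$, each sift-down is done within one step, and a bit tells whether a node has been heapified.

Among $k$ consecutive nodes, at most $k/2^h+1$ have height $h$. These nodes therefore cost $O(k+\mu^2)$ in total, and $O(1)$ steps per tick keep the backlog at $O(\mu^2)$ nodes. The minimum of a buffer is found in $O(\mu^2)$ time by scanning the backlog and the $O(\mu)$ heap roots. To remove an element from a heapified node, we make the cell non-live and sift it down.

**Blocks.** A block has $z$ *chunks* of capacity $\sigma$, together called its *prefix*, and a *tail* of capacity $g$. Here $z=O(\lambda^3)$ is the least integer with $z\sigma\ge g/\mu+G$.

Each chunk and the tail is an unsorted stack with an $O(\mu)$-bit counter. A removed element is replaced by the top of its stack. All elements of a chunk are smaller than those of later chunks and of the tail.

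Let $R_1=\lceil\rho G/L\rceil$. During the round after it was filled, a buffer is turned into a block in $O(G)$ steps:

1. Finish the heap.
2. Pop $R_1$ elements and feed them.
3. Pop $\sigma$ elements into each chunk in turn.
4. Move the remaining elements to the tail. In this stage, removals from the buffer need no sift-down.

We stop early if the elements run out. The buffer is *searchable* from the start of its own round until stage 2 ends.

Whenever an element leaves a prefix, we also feed $\mu$ elements of the tail, or all of them if there are fewer. This takes $O(\mu)$ time. At most $G$ elements are killed while a block is formed, so every completed block satisfies, and continues to satisfy,

$$|\text{tail}|\le\mu\cdot|\text{prefix}| .\tag{2}$$

**Levels.** Let $p_j=G\lambda^{j-1}$ and $R_j=R_1\lambda^{j-1}$, so that $R_j\ge\rho p_j/L$. The levels are $1,\dots,J$, where $J\le L$ is the largest index with $p_J\le T/20$.

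Level $j$ divides time into *periods* of $p_j$ ticks. It holds two sets of blocks, an *open* and a *closed generation*. Level $J$ has only an open one. At the start of each period, the open generation of the level receives blocks:

- Level 1 receives the block just completed.
- Level $j>1$ receives the closed generation of level $j-1$. At that moment the open generation of level $j-1$, including what it has just received, becomes closed, and an empty open generation is started.

Blocks are never physically moved. A generation is an interval of blocks whose endpoints can be computed from the clock. It has at most $20\lambda p_j/G$ blocks, and a closed generation lasts $\lambda$ periods. Every block has reached level $J$ by tick $T+(p_1+\dots+p_J)+p_J\le T+3p_J$.

Level $j$ has a *work space* of $O(R_j)$ cells and a counter of the kills in that space. The area also has a work space of $O(T/L)$ cells for the sweep.

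Altogether an area has $O(\kappa\mu T)$ cells, which is at most $n/40$ for small $\gamma$. Its layout is fixed. The role of a cell is found by arithmetic and a binary search over the levels, in $O(\mu)$ time.

### 2.3 Operations

**Insert.** The element is appended to the array. When $\mu$ appended elements are waiting, we start a tick that first feeds them, which leaves dummies in their cells. The work of this tick is spread over the next $\mu$ insertions.

The other two operations begin by completing any pending tick and running one more tick to feed the waiting elements. DecreaseKey follows its element through the swaps that this causes.

**DecreaseKey.** We write the new key and feed the element, so that its cell receives a dummy. We then repair the cell according to its role:

- For a bit cell, we restore the bit, which we read before the key was changed.
- For a live cell of a buffer or block, we perform the removal described above.
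- For a live cell of a work space, we clear its flag. If the space belongs to a level, we increment the kill counter.

One further case is described with the sweep. Finally we run one tick.

**ExtractMin.** We find the smallest element $x$ in the searchable buffers, of which there are at most two. We feed the last element of the array, which leaves a dummy in the last cell, and swap this dummy with $x$. We repair the buffer, remove and return $x$, and run $2L$ ticks. The factor two ensures at least $L$ ticks under the parameters of every area in use.

**Peeling.** In each period, level $j$ runs the procedure Peel on each of its generations. Write $R=R_j$. Initially all chunks of the generation are *candidates*. Peel repeats the following.

1. For each candidate chunk, start with $k=0$. While the chunk holds at least $\tau(k+1)$ elements, move one of them, a *sample*, to an array $U$ in the work space and increment $k$. Record the final $k$.
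2. If $\tau|U|\le4R$, feed the live elements of $U$ and all elements of candidate chunks, and stop.
3. Call Select$(U,\lceil|U|/2\rceil)$. In each block that gave a marked sample, the chunks after the first such chunk cease to be candidates.
4. Feed the live elements of $U$.

Here $|U|$ includes killed samples. The recorded values $k$ map the marks back to the chunks.

The levels of an area share the processor in *slices* of $\lambda^2$ ticks. In each slice every level gets one turn. The turn loads the level's $O(\lambda)$ bits of state from bit cells, runs the level, and saves the state. It runs for $a\lceil\lambda^2/L\rceil$ steps, plus $a$ steps for each kill counted since the level's previous turn.

Since $J\le L$, a slice needs $O(\lambda^2)$ steps. We spread them evenly over its ticks. The number of these steps per tick is a constant independent of $\kappa$ and $\gamma$.

**Sweeping.** At the start of phase $i$ we choose a *slot* of $|A_{i+1}|+T\le n/20$ consecutive passive cells in the first half of the array. A slot exists because only two small areas must be avoided. Its first $|A_{i+1}|$ cells will become $A_{i+1}$.

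The sweep visits once each passive cell outside the slot that existed at the start of the phase and still exists. It then visits the slot from left to right. It uses an array $U$ of $u=\lceil\rho T/L\rceil$ cells in its work space and repeats the following.

1. Declare all cells of $U$ live.
2. Call Select$(U,\lceil u/2\rceil)$.
3. Exchange each marked live element with the element in the next cell to be visited.

The visited prefix of the slot is called *filled*. Its pairs are kept ordered so that all bits are 0. When the whole slot is filled, the sweep feeds the live elements of $U$, one per step, and ends.

If a DecreaseKey hits a filled cell, we exchange the dummy it receives with the last filled element. We then shorten the filled prefix by one and reorder the affected pair. This happens at most $T$ times, so $A_{i+1}$ is filled at the end of the phase.

The sweep keeps its state in registers and runs a fixed number of steps, at least $a$, in every tick.

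### 2.4 Analysis

We now prove the upper bound.

**Theorem 1.** *There is a deterministic priority queue that stores $n$ distinct elements in an array of length $n$, uses $O(1)$ additional words, and supports Insert in $O(1)$ time, DecreaseKey in $O(\log\log n)$ time and ExtractMin in $O(\log n)$ time, all in the worst case.*

**Peeling.** For a generation of $m\le20\lambda p_j/G$ blocks we have $R=\Omega(\mu p_j/\lambda)$. The choice of parameters gives

$$m\sigma=o(R),\qquad mz\tau=o(R),\qquad mz\sigma/\tau=o(R),\qquad R/\tau\ge\lambda^4 .\tag{3}$$

**Lemma 2.** *For large enough $a$, no call of Select loses more than a $\delta$ fraction of its elements.*

*Proof.* Consider $w$ consecutive steps of a level. Apart from the kills in the last three slices, each kill in its work space during that time has earned it $a$ of these steps. So there are at most $w/a+3\lambda^2$ such kills. The same bound holds for the sweep.

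Take the first call that exceeds its allowance, and let $v$ be its size. Until that moment Lemma 1 applies, so $v\ge\lambda^3/1024$ and the call has used $O(v)$ steps.

Collecting its elements also took $O(v)$ steps. For a recursive call this holds because the parent has size at most $1024v$. For a call from Peel, collecting takes $O(v+mz)$ steps, and $v>4R/\tau\ge mz$. For the sweep it is immediate.

The call has therefore lost at most $O(v)/a+3\lambda^2\le\delta v$ elements, a contradiction. ∎

**Lemma 3.** *Peel takes $O(R)$ steps. If the generation is not empty afterwards, then at least $R$ elements have left it during the Peel that were smaller than all remaining elements.*

*Proof.* A chunk gives at most $\sigma/\tau$ samples. If it gives $k$ samples, then it held at least $\tau k$ elements when the last was taken. Afterwards it holds fewer than $\tau(k+1)$, so it gives at most $k$ samples in the next iteration.

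By (3), the first $U$ has size $o(R)$. In step 3 at least $0.46|U|$ samples are marked, and all but $m\sigma/\tau$ of them come from chunks that cease to be candidates. So the next $U$ has size at most $\frac23|U|$.

An iteration takes $O(|U|+mz)$ steps. When Peel stops, the candidate chunks hold at most $\tau(|U|+mz)\le5R$ elements. The total is $O(R)$ steps.

Let $x$ be the smallest remaining element. Its block must have given a marked sample $y<x$. Otherwise the whole prefix was fed, and the tail would be empty by (2).

Consider the iteration that marked $y$, and suppose block $b$ gave $k_b$ samples smaller than $y$. All chunks of $b$ before the last one giving such a sample contain only elements smaller than $y$. Those chunks gave at least $k_b-\sigma/\tau$ samples, so they held at least $\tau k_b-\sigma$ elements.

Summing over the blocks, the generation contained at least $0.46\,\tau|U|-m\sigma\ge R$ elements smaller than $y$. Since $x$ is the smallest remaining element, all of these have left. ∎

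Level $j$ gets at least $ap_j/L$ steps per period. For large $a$, both of its Peels therefore finish within the period.

**Lemma 4.** *Every live element in a non-searchable buffer, a block or a level's work space is safe while it is there. The live elements left in $A_i$ at the end of phase $i+1$ are safe through phase $i+2$.*

*Proof.* We claim that at the start $t$ of a period of level $j$, every element of that level has $R_j$ witnesses at time $t-p_j$. There are three cases.

- A new block at level 1 has as witnesses the $R_1$ elements popped in stage 2.
- Blocks that were already at level $j$ have the witnesses given by Lemma 3.
- Blocks arriving from level $j-1$ have been a closed generation since time $t-p_j$. It was peeled $\lambda$ times and received no elements. The witnesses from different Peels are therefore distinct, and there are $\lambda R_{j-1}=R_j$ of them.

At most $2p_j/L+1\le R_j$ extractions occur between $t-p_j$ and $t+p_j$. So the elements of level $j$, including those taken as samples, are safe for the period. The witnesses from stage 2 likewise cover stages 3 and 4 of forming a block.

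Phase $i+1$ lasts at least $T/2$ ticks, and all blocks are at level $J$ after its first $3p_J$ ticks. As $T\ge20p_J$, at least $T/(4p_J)$ complete periods follow in which level $J$ receives nothing. Their Peels give $R_J\,T/(4p_J)\ge\rho T/(4L)$ distinct witnesses to every element that stays. By (1), this suffices through phase $i+2$. ∎

**Sweeping.** The argument of Lemma 2 also covers step 3 of the sweep. So each iteration except the last exchanges at least $0.45u$ elements, and by Lemma 1 it takes $O(u)$ time.

The sweep makes $O(n)$ visits. It thus takes $O(n)$ time, which is $O(T/\gamma)$ steps. A constant number of steps per tick completes it within the phase.

**Lemma 5.** *At the start of phase $i$:*

1. *all passive elements are safe through phase $i$;*
2. *all elements of $A_i$ are safe through phase $i+2$;*
3. *all dummies of $A_{i-1}$ are safe through phase $i+1$.*

*Proof.* Assume the statement for phase $i$. We prove it for phase $i+1$.

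Every element that enters the sweep's array $U$ is passive or a dummy of $A_i$. It is therefore safe while it is there, and it has been in the queue with the same key since the phase began. An element put out by the sweep thus has $0.46u$ witnesses at the start of the phase. By (1) it is safe through phase $i+3$. The filled part of the slot contains only such elements, which proves (2).

The dummies of $A_i$ are always among its initial elements, which proves (3).

Every element that was passive at the start of the phase is either fed or put out by the sweep. An element that is passive at the start of phase $i+1$ is therefore of one of four kinds:

- an element put out by the sweep;
- an initial element of $A_i$;
- an initial dummy of $A_{i-1}$;
- a live element left in $A_{i-1}$.

All of these are safe through phase $i+1$, the last kind by Lemma 4. This proves (1). ∎

By Lemmas 4 and 5, every element outside the searchable buffers is safe at every ExtractMin. The operation therefore returns the minimum.

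**Buffer capacity.** A step of a level removes at most one prefix element, and so does a DecreaseKey. Over the two areas in use, at most $a'$ prefix elements are thus removed per tick, where $a'$ does not depend on $\kappa$ or $\gamma$.

These removals feed at most $a'(\mu+2)$ elements. Insertions contribute at most $\mu+1$. Everything else contributes $O(1)$, which is less than $\mu$ for large $n_0$. So $\kappa=2a'+3$ suffices. We fix $\gamma$ and $n_0$ afterwards.

**Time and space.** A tick takes $O(\mu)$ time. Hence Insert takes $O(1)$ time, DecreaseKey takes $O(\mu)$, and ExtractMin takes $O(\mu^2+L\mu)=O(\log n)$. The registers hold the clock, the parameters and positions of the areas and the slot, and the states of $O(1)$ running procedures.

**Small queues.** A small queue is kept as an unsorted array. When $n$ reaches $2n_0$, we choose an area $A_0$, zero its bits, and run phases 0, 1 and 2 with no user operations. This takes constant time. No extraction occurs in these phases, so the statement of Lemma 5 holds vacuously for phase 0. When $n$ falls to $n_0$, we return to the unsorted array.

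This completes the proof of Theorem 1. ∎

## 3 A lower bound for strictly implicit queues

We allow the queue to keep $b$ bits between operations in addition to the array and $n$. The strictly implicit model is the case $b=0$.

A DecreaseKey on cell $i$ is a deterministic decision tree that depends on $n$, $i$ and the $b$ bits. Each node compares or moves elements and involves at most two cells. Between operations all elements are in the array. We make no assumption on the cost of Insert.

We use the sunflower lemma of Erdős and Rado [7]: a family of more than $K!\,k^K$ sets of size at most $K$ contains $k$ sets whose pairwise intersections all equal one set $Y$. The parts of these sets outside $Y$ are called *petals*.

**Theorem 2.** *Suppose that on queues of at most $n$ distinct elements, DecreaseKey makes at most $t$ comparisons and moves, and ExtractMin makes at most $q\ge1$ comparisons. Then*

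$$t+b\ \ge\ \tfrac13\log\frac{\log n}{\log(2q)}-O(1).$$

*In particular, a strictly implicit queue with polylogarithmic ExtractMin needs $\Omega(\log\log n)$ worst-case time for DecreaseKey.*

*Proof.* Let $C_i$ consist of cell $i$ and all cells appearing in the $2^b$ trees for DecreaseKey on cell $i$. Then $|C_i|\le K:=2^{t+b+3}$. The operation compares and permutes only the elements in $C_i$. Since $i\in C_i$, at least $n/K$ of these sets are distinct.

Put

$$D=2(K+1)q+2,\qquad k=(D+1)^{K+1}+K .$$

We show that $n/K\le K!\,k^K$. This gives $\log n=O(K^3\log(2q))$, which is the theorem.

Suppose otherwise, and take a sunflower of $k$ sets $C_i$ with common part $Y$. Discard the at most $K$ sets with $i\in Y$. Insert any $n$ elements, and then call DecreaseKey on the remaining indices $i$ one after another. An element left in a petal is never touched by a later DecreaseKey.

We choose the new keys smaller than all original keys, as follows. We maintain a stack $m_1<\dots<m_h$ of decreased elements, which are the $h$ smallest elements of the queue. We also maintain a tree with an artificial root $m_0$.

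The next decreased element gets a key immediately above $m_h$, or below all keys if $h=0$. It becomes a child of $m_h$ and is pushed on the stack. After the operation we find the smallest stack element that is not in a cell of $Y$, if there is one. We pop it together with all larger stack elements.

Between operations the stack lies in $Y$, so the tree has depth at most $K+1$. There are at least $(D+1)^{K+1}$ operations available, so some node would receive a $(D+1)$st child. We stop just before the operation that would first cause this. The node in question is then the top $m_h$ of the stack, where $h\le K$, and it has $D$ children.

Each child $y$ was popped while $m_h$ stayed on the stack. So $y$ was itself the smallest stack element outside $Y$, and it was left in a petal. It follows that $y$ was compared only while it was on the stack directly above $m_h$. The only elements ever found smaller than $y$ are therefore among $m_1,\dots,m_h$.

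Now call ExtractMin $h+1$ times. These calls make at most $(K+1)q$ comparisons, which involve at most $D-2$ of the children. Some child $y$ is thus neither compared nor returned.

Change the key that was given to $y$ so that it lies immediately above $m_h$, or below all keys if $h=0$. No comparison in the whole execution changes its outcome, so the same elements are returned. But the last ExtractMin should now return $y$, a contradiction. ∎
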